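\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{stmaryrd}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{mtheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\B}{{\mathcal B}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\vv}{{\overline{v}}}
\newcommand{\vw}{{\overline{w}}}
\newcommand{\comp}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Constant-Composition Codes Meeting the Johnson Bound:\\ A Short Proof by Alternating Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code of length $n$, distance $2w-1$ and constant composition $\vw$, with total weight $w$ and largest component $w_1$, has at most $\lfloor n/w_1\rfloor$ codewords. Let $N_{ccc}(\vw)$ be the length from which this bound is always attained. Chee and Zhang gave a lower bound on $N_{ccc}(\vw)$, and a theorem that it is exact for $3w_1\geq w$ apart from the refinements of four compositions. This paper gives a short proof of their theorem, in which the supports of the codewords are chosen first and the symbols are filled in afterwards. It uses two alternating path arguments and classical theorems of Kirkman, K\"onig and Petersen, and needs no difference families or tables. The proof also removes all the exceptions.
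\end{abstract}

\section{Introduction}

In a constant-composition code, each symbol is used a prescribed number of times by every codeword. This constraint arises in powerline communications \cite{CCD04}, frequency hopping \cite{CCD06} and the design of DNA codes \cite{King}. The search for the largest such codes is closely tied to design theory; see \cite{Sv,SOB,CCD06,CDLL,CZ}.

We use the notation of \cite{CZ}. Write $[n]=\{1,\ldots,n\}$ and $\bz_q=\bz/q\bz$. A vector in $\bz_q^n$ has \emph{composition} $\vw=\comp{w_1,\ldots,w_{q-1}}$ if exactly $w_i$ of its entries equal $i$, for each $i\in[q-1]$. Its \emph{weight} is then $w=\sum_i w_i$. After renaming symbols and discarding unused ones, we may take $w_1\geq\cdots\geq w_{q-1}\geq1$. An \emph{$(n,d,\vw)_q$-code} is a set of vectors of composition $\vw$ in $\bz_q^n$, any two of which differ in at least $d$ positions. The largest size of such a code is $A_q(n,d,\vw)$.

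We are concerned with $d=2w-1$, where the Johnson-type bound \cite{Sv,CCD06} reads
\begin{equation}\label{johnson}
A_q(n,2w-1,\vw)\leq\left\lfloor \frac{n}{w_1}\right\rfloor .
\end{equation}
Svanstr\"om, \"Osterg{\aa}rd and Bogdanova \cite{SOB} found the left side exactly for $q=3$. For every $\vw$, Chee, Dau, Ling and Ling \cite{CDLL} proved that equality holds in (\ref{johnson}) once $n$ is large enough.

\subsection{Problem Status and Contribution}

As in \cite{CDLL}, let $N_{ccc}(\vw)$ be the least integer such that (\ref{johnson}) is an equality for all $n\geq N_{ccc}(\vw)$. We prove the following.

\begin{mtheorem}\label{main}
Let $\vw$ have at least two components, and put $\lambda=\lceil w/w_1\rceil$ and $s=\lambda w_1-w$. Then
\[
N_{ccc}(\vw)\geq \lambda(\lambda-1)w_1^2-2(\lambda-1)sw_1+w_1-\left\lfloor\frac{2s}{\lambda}\right\rfloor ,
\]
with equality whenever $3w_1\geq w$.
\end{mtheorem}

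This is the main theorem of Chee and Zhang \cite{CZ}, except that their equality statement excludes $\comp{4,4,2}$, $\comp{4,3,3}$, $\comp{5,5,3}$, $\comp{5,4,4}$ and their refinements. (A \emph{refinement} is obtained by splitting components.)

The proof in \cite{CZ}, the only earlier one we know, builds supports and symbols together. For two components it uses the formula of \cite{SOB}. For three components it uses perfect and quasi-perfect difference families, an explicit reordering of a Steiner triple system, three lists of modifications to cyclic packings, and four further families of base blocks. It then passes to more components by refinement. That last step does not reach every composition with $3w_1\geq w$. For instance, $\comp{3,2,2,2}$ is not a refinement of $\comp{3,3,3}$.

Here the two tasks are separated. Proposition~\ref{fill} shows that supports satisfying a simple degree condition can be filled with symbols for \emph{every} composition having the given $w$ and $w_1$. Lemma~\ref{triples} supplies the supports, by evening out the degrees in part of an arbitrary Steiner triple system. The only results used without proof are the classical Theorems~\ref{konig}, \ref{kirkman} and \ref{petersen}.

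Several ideas are borrowed. The count behind the lower bound and the view of coordinates as blocks of a packing come from \cite{CDLL,CZ}. Splitting vertices before applying K\"onig's theorem is a standard device; see de Werra \cite{dW}. Lemma~\ref{transfer} adapts the two-colour exchange that Folkman and Fulkerson \cite{FF} used to change the sizes of colour classes. The switch in Lemma~\ref{triples} is that of Andersen, Hilton and Mendelsohn \cite{AHM}, arranged here so that a perfect matching stays uncovered.

Section~\ref{lbound} proves the lower bound. Section~\ref{combcons} turns packings into codes and settles $\lambda=2$. Sections~\ref{long} and \ref{short} settle $\lambda=3$.

\section{Lower Bounds}\label{lbound}

Fix $\vw$, $\lambda$ and $s$ as in Main Theorem~\ref{main}, so that $2\leq\lambda\leq q-1$ and $0\leq s<w_1$. Throughout the paper,
\[
a=w_1-s,\qquad \mu=\lambda(\lambda-1)w_1-2(\lambda-1)s,\qquad n_0=(\mu+1)w_1-\left\lfloor\frac{2s}{\lambda}\right\rfloor .
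\]
Thus $n_0$ is the bound in Main Theorem~\ref{main}. Note that $a$ and $\mu$ are positive, and that
\begin{equation}\label{ident}
w=\lambda a+(\lambda-1)s,\qquad n_0=\mu w_1+\left\lceil\frac{\mu}{\lambda(\lambda-1)}\right\rceil,\qquad \mu w_1<n_0\leq(\mu+1)w_1 .
\end{equation}

Write a code of size $M$ as the rows of an $M\times n$ matrix. Suppose two rows of weight $w$ are both nonzero in $c$ columns and agree in $c'$ of these. Their distance is then $2w-c-c'$. So, as observed in \cite{CDLL}, all distances are at least $2w-1$ if and only if
\begin{itemize}
\item[] (C1) any two rows are both nonzero in at most one column, and
\item[] (C2) no nonzero symbol is repeated within a column.
\end{itemize}
Applying (C2) to the symbol $1$ gives $Mw_1\leq n$, which is (\ref{johnson}).

\begin{proposition}\label{lower}
$N_{ccc}(\vw)\geq n_0$.
\end{proposition}

\begin{proof}
Suppose that (\ref{johnson}) is an equality at $n=n_0-1$. By (\ref{ident}), there is then a code of size $\mu$ and length $n=\mu w_1+r$, where $0\leq r<\mu/(\lambda(\lambda-1))$. Let its $i$th column have $N_i$ nonzero entries, so that $\sum_iN_i=\mu w$. Since $N_i$ is an integer, $(N_i-\lambda)(N_i-\lambda+1)\geq0$. Together with (C1), this gives
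\[
\mu(\mu-1)\geq\sum_{i}N_i(N_i-1)\geq 2(\lambda-1)\mu w-\lambda(\lambda-1)n=\mu^2-\lambda(\lambda-1)r .
\]
Hence $\lambda(\lambda-1)r\geq\mu$, a contradiction.
\end{proof}

\section{A Combinatorial Construction}\label{combcons}

A \emph{packing} is a pair $(X,\B)$, where $X$ is a finite set of \emph{points} and $\B$ is a multiset of nonempty subsets of $X$, called \emph{blocks}, such that any two points lie together in at most one block. Blocks of size one may be repeated. The \emph{order} of the packing is $|X|$ and its \emph{size} is $|\B|$. The \emph{degree} of a point is the number of blocks containing it.

\begin{definition}
A packing is \emph{admissible} if its blocks have size at most $\lambda$, every point has degree $w$, and every point lies in at most $\lambda a$ blocks of size $\lambda$.
\end{definition}

This condition depends on $\vw$ only through $w$ and $w_1$. To turn an admissible packing into a code, we need K\"onig's theorem and one lemma.

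\begin{theorem}[K\"onig \cite{Konig}]\label{konig}
The edges of a bipartite graph of maximum degree at most $k$ can be coloured with $k$ colours so that edges sharing a vertex have different colours.
\end{theorem}

In such a colouring, a vertex of degree exactly $k$ meets every colour once.

\begin{lemma}\label{transfer}
Let $i,j$ be nonzero symbols. Suppose that a matrix satisfies (C2), and that every row contains $i$ exactly $v_i$ times and $j$ exactly $v_j$ times, where $v_i>v_j\geq0$. Then $i$ and $j$ can be interchanged in some cells so that (C2) still holds and these numbers become $v_i-1$ and $v_j+1$ in every row.
\end{lemma}

\begin{proof}
In each row, assign distinct $i$-cells as partners to the $j$-cells, and mark one of the $i$-cells left over. Draw an arrow from each $j$-cell to its partner, and from each $i$-cell to the $j$-cell of its column, if there is one. By (C2), at most one arrow enters and at most one leaves any cell, so the components are directed paths and cycles. No arrow enters a leftover cell, so the leftover cells are the first cells of distinct paths. Interchange $i$ and $j$ along every path that begins at a marked cell.

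Two cells joined by an arrow are either both changed or both unchanged. Therefore (C2) is preserved, and each pair of partners still holds one $i$ and one $j$. Among the leftover cells of a row, only the marked one changes, from $i$ to $j$.
\end{proof}

\begin{proposition}\label{fill}
An admissible packing of order $M$ and size $n$ yields an $(n,2w-1,\vw)_q$-code of size $M$.
\end{proposition}

\begin{proof}
Take an $M\times n$ array with rows indexed by points and columns by blocks. Call a cell \emph{active} if its point lies in its block, and write $0$ in all other cells. Any assignment of nonzero symbols to the active cells satisfies (C1), so we need only secure (C2) and the composition.

\emph{Step 1: the composition $\vv=\comp{w_1,\ldots,w_1,a}$ with $\lambda$ components.}
Using $w=\lambda a+(\lambda-1)s$, divide the active cells of each row into $a$ \emph{large} groups of $\lambda$ cells and $s$ \emph{small} groups of $\lambda-1$ cells. By admissibility, we can do this so that all cells belonging to blocks of size $\lambda$ go into large groups. Let $G$ be the bipartite graph in which each active cell is an edge joining its group to its column.

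Apply Theorem~\ref{konig} with $k=\lambda$ to the subgraph formed by the edges at large groups. Every large group and every block of size $\lambda$ has degree $\lambda$ in this subgraph. So any one colour class is a matching that covers all of these and no small group. Write the symbol $\lambda$ in the cells of this matching, and delete them from $G$.

Now every group has degree exactly $\lambda-1$ and every column has degree at most $\lambda-1$. Apply Theorem~\ref{konig} again to fill the remaining cells with the symbols $1,\ldots,\lambda-1$. The result satisfies (C2). Each row contains $\lambda$ exactly $a$ times, and each smaller nonzero symbol exactly $a+s=w_1$ times.

\emph{Step 2: from $\vv$ to $\vw$.}
Pad $\vv$ with zeros to length $q-1$. Then
\begin{equation}\label{cross}
v_i\geq w_i\quad\text{for } i<\lambda,\qquad\qquad v_j\leq w_j\quad\text{for } j>\lambda .
\end{equation}
Both $\vv$ and $\vw$ have sum $w$. So if $\vv\neq\vw$, there are $i,j$ with $v_i>w_i$ and $v_j<w_j$. By (\ref{cross}) we have $i\leq\lambda\leq j$, and hence $v_i>w_i\geq w_j>v_j$. Lemma~\ref{transfer} now replaces $v_i,v_j$ by $v_i-1,v_j+1$. This preserves (\ref{cross}) and decreases $\sum_k|v_k-w_k|$, so repeating it leads to $\vw$.
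\end{proof}

\begin{lemma}\label{reduce}
We have $N_{ccc}(\vw)=n_0$ provided that the following admissible packings exist:
\begin{itemize}
\item[] (a) one of order $M$ and size $Mw_1$, for each $M\geq\mu+1$;
\item[] (b) one of order $\mu$ and size $n_0$, if $s\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n\geq n_0$ and $M=\lfloor n/w_1\rfloor$. By (\ref{ident}), $M\geq\mu$. If $M=\mu$, then $n_0<(\mu+1)w_1$, which forces $s\geq1$. So either (a) or (b) gives an admissible packing of order $M$ and size at most $n$. Apply Proposition~\ref{fill} and append zero columns to reach length $n$. The resulting code attains (\ref{johnson}), and Proposition~\ref{lower} completes the proof.
\end{proof}

The case $\lambda=2$, which includes all ternary codes, follows at once.

\begin{proposition}\label{two}
If $\lambda=2$, then $N_{ccc}(\vw)=n_0$.
\end{proposition}

\begin{proof}
Here $w=2a+s$, $\mu=2a$ and $n_0=\mu w_1+a$. For (a), take the pairs $\{x,x+d\}$ with $x\in\bz_M$ and $d\in[a]$, which are distinct because $M>2a$, and add $s$ copies of every singleton. This gives $Ma+Ms=Mw_1$ blocks. For (b), take all pairs of $2a$ points and $s+1$ copies of every singleton. This gives $a(2a-1)+2a(s+1)=n_0$ blocks. In both packings, each point has degree $2a+s$ and lies in at most $2a$ pairs.
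\end{proof}

For the rest of the paper $\lambda=3$, so that
\[
w_1=a+s,\qquad w=3a+2s,\qquad \mu=6a+2s,\qquad n_0=\mu w_1+\lceil\mu/6\rceil .
\]

\section{Constructions for $n\geq(\mu+1)w_1$}\label{long}

\subsection{Equitable Triple Packings}

A \emph{triple packing} is a packing whose blocks all have size three. Its \emph{leave} is the graph formed by the pairs of points that lie in no block. It is \emph{equitable} if any two degrees differ by at most one. It is a \emph{Steiner triple system}, or STS$(v)$, if it has order $v$ and its leave has no edges. Every point then has degree $(v-1)/2$.

\begin{theorem}[Kirkman \cite{Kirkman}]\label{kirkman}
An STS$(v)$ exists for every positive integer $v\equiv1,3\pmod 6$.
\end{theorem}

\begin{lemma}\label{triples}
Let $M\geq6a+1$ and $0\leq b\leq Ma$. There is an equitable triple packing of order $M$ and size $b$ whose leave, if $M$ is even, contains a perfect matching.
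\end{lemma}

\begin{proof}
Write $M=6k+r$ with $r\in[6]$, so that $k\geq a$. Put $e=0,1,0,3,2,1$ for $r=1,\ldots,6$, respectively. Then $M+e\equiv1,3\pmod6$ and $e\leq r-1$. From an STS$(M+e)$, delete $e$ points of one triple, together with all triples that contain a deleted point. Each of the $M$ surviving points still has degree at least
\[
\frac{M+e-1}{2}-e\geq3k\geq3a ,
\]
so at least $Ma\geq b$ triples survive. If $M$ is even, then $e\in\{1,3\}$, and the triples through a fixed deleted point split the surviving points into pairs. These pairs form a perfect matching $F$ in the leave. If $M$ is odd, let $F=\emptyset$.

Hence there are triple packings of size $b$ on these $M$ points whose leaves contain $F$. Choose one that minimizes $\sum_x t(x)^2$, where $t(x)$ is the degree of $x$. We claim that it is equitable.

Suppose that $t(x)\geq t(y)+2$. On the points other than $x$ and $y$, draw a red edge $uv$ whenever $\{x,u,v\}$ is a triple, and a blue edge $uv$ whenever $\{y,u,v\}$ is a triple. Each colour forms a matching, so the components are alternating paths and cycles. There are at least two more red edges than blue ones, so at least two components are paths whose first and last edges are red. One of them, $P$, contains no point matched to $y$ by $F$. Interchange $x$ and $y$ in the triples corresponding to the edges of $P$.

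The only pairs now covered more often than before are the pairs $\{y,u\}$, where $u$ is an end of $P$. Such a pair is not in $F$. It was also uncovered before the interchange: $u$ had no blue edge, and $\{x,y,u\}$ was not a triple because $u$ had a red edge. We therefore have another triple packing of size $b$ whose leave contains $F$. In it, $t(x)$ has fallen by one, $t(y)$ has risen by one, and the other degrees are unchanged. This contradicts minimality.
\end{proof}

\subsection{Adding Blocks of Size Two}

\begin{theorem}[Petersen \cite{Petersen}]\label{petersen}
A $2k$-regular graph is the edge-disjoint union of $k$ spanning $2$-regular subgraphs.
\end{theorem}

\begin{proposition}\label{threea}
For every $M\geq\mu+1$, there is an admissible packing of order $M$ and size $Mw_1$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{triples} with $b=Ma$. Every point lies in exactly $3a$ triples, so the leave is regular of degree $M-1-6a\geq2s$. If this degree is odd, then $M$ is even, and we discard a perfect matching from the leave. In either case we have a regular graph of even degree at least $2s$. By Theorem~\ref{petersen}, it has a spanning $2s$-regular subgraph. Add the $Ms$ edges of this subgraph as blocks. Every point now has degree $3a+2s=w$, and there are $Ma+Ms=Mw_1$ blocks.
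\end{proof}

\section{Constructions for $n=\mu w_1+\lceil\mu/6\rceil$}\label{short}

The same lemma gives the last packing we need. This time we use slightly fewer triples and the whole leave.

\begin{proposition}\label{threeb}
If $s\geq1$, there is an admissible packing of order $\mu$ and size $n_0$.
\end{proposition}

\begin{proof}
Since $\mu=6a+2s\geq6a+1$, we may apply Lemma~\ref{triples} with $M=\mu$ and $b=\mu a-\lfloor\mu/3\rfloor$. Let $\rho\in\{0,1,2\}$ be the remainder of $\mu$ modulo $3$. Then $3b=\mu(3a-1)+\rho$, so $\rho$ points lie in $3a$ triples and all others lie in $3a-1$.

Add every edge of the leave as a block. A point in $t$ triples now has degree $\mu-1-t$. This equals $w$ when $t=3a-1$, and $w-1$ when $t=3a$. Adding a singleton block at each of the $\rho$ points of the second kind therefore makes the packing admissible. Its size is
\[
b+\left(\binom{\mu}{2}-3b\right)+\rho
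=\frac{\mu(6a+2s-1)}{2}-2\mu a+\frac{2(\mu-\rho)}{3}+\rho
=\mu w_1+\frac{\mu}{6}+\frac{\rho}{3}.
\]
This is an integer and $0\leq\rho/3<1$, so it equals $\mu w_1+\lceil\mu/6\rceil=n_0$.
\end{proof}

\begin{example}
For $\comp{4,4,2}$ and $\comp{4,3,3}$ we have $a=s=2$ and $\mu=16$. The packing above consists of $27$ triples, $39$ pairs and one singleton, and $N_{ccc}(\vw)=67$. For $\comp{5,5,3}$ and $\comp{5,4,4}$ we have $a=3$, $s=2$ and $\mu=22$. There are $59$ triples, $54$ pairs and one singleton, and $N_{ccc}(\vw)=114$. These are the four compositions left open in \cite{CZ}.
\end{example}

\begin{proof}[Proof of Main Theorem~\ref{main}]
The inequality is Proposition~\ref{lower}. If $3w_1\geq w$, then $\lambda\in\{2,3\}$. Equality follows from Proposition~\ref{two} when $\lambda=2$, and from Lemma~\ref{reduce} with Propositions~\ref{threea} and \ref{threeb} when $\lambda=3$.
\end{proof}

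\section{Conclusion}

We have determined $N_{ccc}(\vw)$ for every composition with at least two components and $3w_1\geq w$, with no exceptions. The only input from design theory is the existence of Steiner triple systems, which any proof must use or reprove. Indeed, for $\vw=\comp{a,a,a}$, the columns of a code of size $M$ and length $Ma$ form a triple packing with all degrees $3a$. This is an STS$(6a+1)$ when $M=6a+1$, and an STS$(6a+3)$ with one point deleted when $M=6a+2$.

Proposition~\ref{fill} and Lemma~\ref{reduce} hold for every $\lambda$. When $w>3w_1$, they give a sufficient condition for the lower bound to be exact that involves only packings, with no symbols to assign.

\end{document}
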